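\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the moment bound for gaps\\ between sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kalmynin's estimate for the $\gamma$-th moments,
$1<\gamma\le2$, of the gaps between sums of two squares, and obtain a smaller
power of the logarithm. The proof applies Poisson summation and Plancherel's
theorem to a single radial function that vanishes on $\mathbb Z^2$. It uses no
special functions and no asymptotic formulas.
\end{abstract}

\section{Introduction}

Write $\mathcal S=\{s_1<s_2<\ldots\}=\{1,2,4,5,8,\ldots\}$ for the set of
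positive integers of the form $a^2+b^2$ with $a,b\in\mathbb Z$. We are
interested in the size of the gaps $s_{n+1}-s_n$. For an individual gap, the
classical results are the upper bound of R.\,P.\,Bambah and S.\,Chowla
\cite{BC} and the lower bound of I.\,Richards \cite{Ric}.

\begin{theorem}
We have $s_{n+1}-s_n\ll s_n^{1/4}$ for all $n$, and $s_{n+1}-s_n\gg\ln s_n$
for infinitely many $n$.
\end{theorem}

The true upper bound is expected to be $O_\varepsilon(s_n^\varepsilon)$. Much
more is known on average, starting with the following result of C.\,Hooley
\cite{Hoo}, which gives the exact order of the low moments.

\begin{theorem}\label{th:hooley}
If $1\le\gamma<\frac53$, then
\[
\sum_{s_{n+1}\le x}(s_{n+1}-s_n)^\gamma\asymp x(\ln x)^{(\gamma-1)/2}.
\]
\end{theorem}

A.\,Kalmynin \cite{Kal} reached the second moment, at the cost of some
logarithms. Put $\delta(x,\gamma)=1$ for $\gamma<2$, and $\delta(x,2)=\ln x$.

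\begin{theorem}\label{th:kal}
If $1<\gamma\le2$, then
\[
\sum_{s_{n+1}\le x}(s_{n+1}-s_n)^\gamma\ll
x(\ln x)^{\frac32(\gamma-1)}\delta(x,\gamma).
\]
\end{theorem}

His proof detects long gaps with a series of Bessel functions. The mean square
of this series is expanded by Weber's integral, and the diagonal and
off-diagonal terms are estimated using the asymptotics of the modified Bessel
function. The purpose of this note is to give a simpler argument. It proves
the following statement, which contains Theorem~\ref{th:kal}.

\begin{theorem}\label{th:main}
If $1<\gamma\le2$ and $x\ge3$, then
\[
\sum_{s_{n+1}\le x}(s_{n+1}-s_n)^\gamma\ll
x(\ln x)^{\gamma-1}\delta(x,\gamma),
\]
where the implied constant depends only on $\gamma$.
\end{theorem}

The idea is that a gap in $\mathcal S$ corresponds to an annulus without
lattice points. We put a smooth bump on each annulus that comes from a long
gap, and show that a radial function vanishing on $\mathbb Z^2$ must have a
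small integral.

\begin{remark}
The closest earlier work is \cite{Kal}. From it we keep the use of Poisson
summation, the role of the mean square of the representation function, and the
final dyadic summation. Our Lemma~\ref{le:radial} can be viewed as a dual form
of the mean square estimate proved there. Applying Poisson summation to a
function that vanishes at lattice points is an old device in the geometry of
numbers, going back to C.\,L.\,Siegel \cite{Sie}. Fourier transforms on the
circles of radius $\sqrt n$ also appear in work on the Steinhaus problem
\cite{KW}. The passage from a sum to an integral in \eqref{eq:gal} is taken
from P.\,X.\,Gallagher's proof of the large sieve \cite{Gal}.
\end{remark}

\begin{remark}
Long gaps can also be counted through the variance of the number of lattice
points in a thin annulus, studied in \cite{BL} and \cite{Ivi}. In particular,
A.\,Ivi\'c \cite[Theorem 2]{Ivi}, following M.\,Jutila \cite{Jut}, derives an
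asymptotic formula for this variance from the truncated Vorono\"{\i} formula.
His result yields our Lemma~\ref{le:count} for $H\ge x^\varepsilon$, whereas
Theorems~\ref{th:kal} and~\ref{th:main} need $H$ as small as a power of
$\ln x$. An extension of Theorem~\ref{th:hooley} to all $\gamma<2$ was claimed
by V.\,A.\,Plaksin \cite{Pla} (see \cite{Kal} for the difficulties with that
proof) and was announced by K.\,Matom\"aki and M.\,Radziwi\l\l\ \cite{MR}. For
$\gamma<2$ such an extension is sharper than Theorem~\ref{th:main}. None of
these results is used below.
\end{remark}

\section{Proof of the main theorem}

The only facts we quote are the Poisson summation formula and Plancherel's
theorem. For a Schwartz function $f$ on $\mathbb R^2$, with
$\widehat f(\xi)=\int f(v)e^{-2\pi i v\cdot\xi}\,dv$, they state that
\[
\sum_{m\in\mathbb Z^2}f(m)=\sum_{m\in\mathbb Z^2}\widehat f(m),
\qquad
\int_{\mathbb R^2}|f|^2=\int_{\mathbb R^2}|\widehat f\,|^2 .
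\]
Let $r_2(n)$ be the number of $m\in\mathbb Z^2$ with $|m|^2=n$. In the three
lemmas we assume that $x\ge3$ and $0<M\le x$, and all implied constants are
absolute. We use the increasing weight
\[
w(t)=\sqrt t\,\Bigl(1+\frac tM\Bigr),\qquad t>0 .
\]

We begin with a weighted form of the classical bound for the mean square of
$r_2$.

\begin{lemma}\label{le:r2}
We have
\[
\sum_{n\ge1}\frac{r_2(n)^2}{w(n)}\ll\sqrt M\ln x .
\]
\end{lemma}

\begin{proof}
For $y\ge1$, the sum $\sum_{1\le n\le y}r_2(n)^2$ counts the pairs
$m,m'\in\mathbb Z^2$ with $0<|m|^2=|m'|^2\le y$. For such a pair, $m+m'$ and
$m-m'$ are orthogonal integer vectors, not both zero. Hence there are integers
$a,b,c,d$, with $a,b$ coprime, such that
\[
m+m'=(ca,cb),\qquad m-m'=(-db,da),\qquad
0<(a^2+b^2)(c^2+d^2)=4|m|^2\le4y .
\]
These integers determine $m$ and $m'$. For given $(a,b)$ there are
$O(y/(a^2+b^2))$ choices of $(c,d)$, so
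\[
\sum_{1\le n\le y}r_2(n)^2\ll\sum_{0<a^2+b^2\le4y}\frac{y}{a^2+b^2}\ll y\ln 2y .
\]
Consequently, for $k\ge0$, the terms with $2^k\le n<2^{k+1}$ contribute
\[
\ll\frac{(k+1)2^k}{w(2^k)}\le(k+1)\min\bigl(2^{k/2},M2^{-k/2}\bigr)
=(k+1)\sqrt M\,2^{-|k-\log_2M|/2}
\]
to the sum in the lemma. Since $k\le|k-\log_2M|+\log_2x$, summing over $k$
gives the result.
\end{proof}

The next lemma is the main step. Here $\Delta$ is the Laplacian.

\begin{lemma}\label{le:radial}
Let $f$ be a smooth real radial function on $\mathbb R^2$, supported in the
disc $|v|^2\le x$ and vanishing at every point of $\mathbb Z^2$. Then
\[
\Bigl(\int_{\mathbb R^2}f\Bigr)^2\ll E\sqrt{xM}\,\ln x,
\qquad\text{where}\quad
E=\int_{\mathbb R^2}\Bigl(f^2+\frac{(\Delta f)^2}{M^2}\Bigr).
\]
\end{lemma}

\begin{proof}
The transform $\widehat f$ is real and radial, so $\widehat f(\xi)=g(|\xi|^2)$
with $g$ real and smooth on $(0,\infty)$. As $f$ vanishes on $\mathbb Z^2$,
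Poisson summation gives
\[
0=\int_{\mathbb R^2}f+\sum_{n\ge1}r_2(n)g(n).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{le:r2}, it is therefore
enough to prove that
\begin{equation}\label{eq:goal}
\sum_{n\ge1}w(n)g(n)^2\ll E\sqrt x .
\end{equation}

For each $t\in[n,n+1]$ we have $g(n)^2\le g(t)^2+\int_n^{n+1}2|gg'|$. Average
this over $t$, multiply by $w(n)$, and sum over $n$. Since $w$ is increasing,
we get
\begin{equation}\label{eq:gal}
\sum_{n\ge1}w(n)g(n)^2\le\int_0^\infty w\,\bigl(g^2+2|gg'|\bigr)\,dt .
\end{equation}
Put $h(t)=(1+t/M)g(t)$. From $\sqrt t\le\sqrt M\,(1+t/M)$ and $M\le x$ we
obtain $wg^2\le\sqrt x\,h^2$. Also,
\[
2w|gg'|=2\,|h|\,\bigl|\sqrt t\,g'\bigr|\le\sqrt x\,h^2+\frac{t\,g'^2}{\sqrt x}.
\]
Thus
\begin{equation}\label{eq:two}
\sum_{n\ge1}w(n)g(n)^2\le2\sqrt x\int_0^\infty h^2\,dt
+\frac1{\sqrt x}\int_0^\infty t\,g'^2\,dt .
\end{equation}

Both integrals are given by Plancherel's theorem. Indeed, $h(|\xi|^2)$ is the
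Fourier transform of $f-\Delta f/(4\pi^2M)$, and
$\nabla\widehat f(\xi)=2\xi\,g'(|\xi|^2)$ is the Fourier transform of
$-2\pi i\,vf(v)$. In polar coordinates with $t=|\xi|^2$, this gives
\begin{align*}
\pi\int_0^\infty h^2\,dt
&=\int_{\mathbb R^2}\Bigl(f-\frac{\Delta f}{4\pi^2M}\Bigr)^2\le2E,\\
4\pi\int_0^\infty t\,g'^2\,dt
&=4\pi^2\int_{\mathbb R^2}|v|^2f(v)^2\,dv\le4\pi^2xE .
\end{align*}
Inserting these bounds into \eqref{eq:two} proves \eqref{eq:goal}.
\end{proof}

We now count the long gaps by choosing a suitable $f$.

\begin{lemma}\label{le:count}
For $1\le H\le x$, let $N(H)$ be the number of $n$ with $s_{n+1}\le x$ and
$s_{n+1}-s_n\ge H$. Then
\[
N(H)\ll\frac{x\ln x}{H^2}.
\]
\end{lemma}

\begin{proof}
Write $N=N(H)$. Fix once and for all a smooth real function $\varphi$ on
$\mathbb R$ with support in $(0,1)$ and integral $1$. Define
\[
F(t)=\sum_n\varphi\Bigl(\frac{t-s_n}{H}\Bigr),\qquad f(v)=F(|v|^2),
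\]
where the sum is over the $N$ indices being counted. The intervals
$(s_n,s_n+H)$ are disjoint, lie in $(1,x)$, and contain no sum of two squares.
So $f$ satisfies the hypotheses of Lemma~\ref{le:radial}. Its support has area
at most $\pi NH$, and $\int f=\pi NH$.

Take $M=x/H^2$. Then $f\ll1$ and
\[
\Delta f(v)=4|v|^2F''(|v|^2)+4F'(|v|^2)\ll\frac x{H^2}+\frac1H\ll M,
\]
so $E\ll NH$. Lemma~\ref{le:radial} now gives
\[
(NH)^2\ll NH\cdot\frac xH\,\ln x,
\]
and the claim follows.
\end{proof}

It remains to sum over the possible sizes of a gap.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The gaps in question have total length at most $x$. Hence those of length at
most $\ln x$ contribute at most $x(\ln x)^{\gamma-1}$. Every other gap has
length in $(H,2H]$ for some $H=2^k\ln x\le x$, where $k$ is an integer with
$0\le k\le\log_2x$. By Lemma~\ref{le:count}, the gaps belonging to a given $k$
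contribute at most
\[
(2H)^\gamma N(H)\ll xH^{\gamma-2}\ln x=x(\ln x)^{\gamma-1}\,2^{-(2-\gamma)k}.
\]
Finally, the sum of $2^{-(2-\gamma)k}$ over $0\le k\le\log_2x$ is
$O_\gamma(1)$ if $\gamma<2$, and $O(\ln x)$ if $\gamma=2$.
\end{proof}

\section{Conclusion}

The argument works directly with the set of long gaps. There is thus no
variance to expand, and no off-diagonal sum to estimate. The bound of Bambah
and Chowla, which enters the proof in \cite{Kal}, is not needed either. The
improvement in the power of the logarithm comes from compact support: the
Gaussian tails in \cite{Kal} call for $M\asymp x\ln x/H^2$, while here
$M=x/H^2$ suffices. The one logarithm left in Lemma~\ref{le:count} is that of
the mean square of $r_2$. To treat $\gamma>2$ in this way, one would have to
improve the exponent of $H$ in Lemma~\ref{le:count}, which the present method
does not do.

\end{document}
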